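\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title{The Admissible Region of Source-Channel Secrecy\\ Is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu, Li, and Li bounded the admissible region of key rate, list rate, and distortions for the Shannon cipher system with a discrete memoryless wiretap channel. Their single-letter bounds meet for degraded channels, and the general case was left open. We show that the general case has no computable solution: no algorithm approximates the region, even with matched bandwidth and no key. The proof is a reduction from the sofic value of subgroup tests. We also derive a new outer bound and apply it to a binary source, a binary symmetric main channel, and an erasure wiretap channel. For an open set of such systems, it determines infinitely many corner points of the region, and the exact list rate over a range of distortions. Parity codes attain these corners, whereas every finite-letter inner bound misses all but finitely many of them. Thus even one fixed binary system has no finite-letter characterization.
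\end{abstract}

\section{Introduction}

In the cipher system of Shannon \cite{Shannon}, a sender and a legitimate user share a key and use it to hide a source from a wiretapper. Schieler and Cuff \cite{SC} measured secrecy by letting the wiretapper output an exponentially long list and scoring its best entry. They found the optimal tradeoff for a noiseless channel. Yu, Li, and Li \cite{YLL} carried the problem over to the wiretap channel of \cite{Wyner,CK78}. Their main result \cite[Thm.~3]{YLL} places the admissible region $\cR$ between inner and outer bounds. They determined $\cR$ for degraded channels and for lossless communication, and showed that separate coding can be suboptimal otherwise. They later enlarged the inner bound by using key-indexed permutations \cite{YLL2}. We know of no later improvement of the outer bound. In contrast, when secrecy is measured by the equivocation of the source, Villard et al.\ \cite[Prop.~1]{VPS} gave a single-letter answer for every wiretap channel.

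The natural goal is a single-letter formula for $\cR$. A usual requirement on such a formula is that it make the region computable \cite{Korner,CK}; see also \cite{Watanabe}. Formulas with unbounded auxiliary alphabets exist in great generality \cite{Li,SS}, but do not by themselves meet this requirement. Uncomputability has recently been established for other memoryless models, including quantum channels \cite{Quantum} and Gaussian relay networks \cite{Wydaeghe}. The latter paper also surveys the results for discrete relay and interference channels.

In this paper, we prove that $\cR$ is not computable (Theorem~\ref{thm:main}). Hence the gap in \cite[Thm.~3]{YLL} cannot be closed by any formula with computable cardinality bounds. The main step shows that one legitimate user and one wiretapper can imitate any number of broadcast receivers. We combine it with the theorem of Bowen, Chapman, Lubotzky, and Vidick on subgroup tests \cite{BCLV,BCV}, and with the Friedgut--Kalai--Naor theorem \cite{FKN}. The appearance of these two results in \cite{Quantum} suggested their use here.

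That proof uses systems with growing alphabets, so we also study a fixed binary system. We derive an outer bound (Theorem~\ref{thm:outer}) from a variant of the less noisy order \cite{KM}, in which mutual information is replaced by a generalized information in the spirit of \cite{ZZ,Raginsky}. The bound is tight at infinitely many points (Theorems~\ref{thm:binary} and \ref{thm:rate}). The optimal codes are versions of Wyner's parity code \cite{Wyner}; the converse is the new part. An o-minimality argument then shows that these codes beat every finite-letter inner bound (Theorem~\ref{thm:nofinite}). O-minimality has been applied to a different capacity question in \cite{MIMO}.

Section II states the problem and the known bounds. Sections III and IV treat the general system and the binary system, and Section V concludes. The longer proofs are in the appendices.

\section{Problem Formulation and Preliminaries}

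\subsection{Notation and Preliminaries}

All alphabets are finite, $\log$ has base 2, and $[n]=\{1,\dots,n\}$. Distortion measures are finite and nonnegative, and extend to blocks by averaging. We normalize the wiretapper's measure so that $\min_{\check s}d_E(s,\check s)=0$ for each $s$. Let $R_{S|W}(D)$ be the minimum of $I(S;\check S|W)$ subject to $\E d_E(S,\check S)\le D$, and write $R_S(D)$ when $W$ is constant. For $D>0$, Lagrange duality gives
\begin{equation}\label{eq:dual}
R_{S|W}(D)=\max_{\beta\ge0}\bigl\{\E F_\beta\bigl(P_{S|W}(\cdot|W)\bigr)-\beta D\bigr\},
\end{equation}
where $F_\beta(P)=\min\{I(S;\check S)+\beta\E d_E(S,\check S)\}$ for $S\sim P$. The function $F_\beta(P)$ is jointly continuous and concave in $\beta$. It is at most $\log|\mathcal S|$, so only $\beta\le D^{-1}\log|\mathcal S|$ matters in \eqref{eq:dual}.

\subsection{List Secrecy}

A \emph{system} consists of a discrete memoryless (DM) source $P_S$, a DM channel $P_{YZ|X}$, distortion measures $d_B,d_E$, and a bandwidth factor $\gamma$. A stochastic encoder maps $S^m$ and an independent uniform key $K\in[2^{mR_K}]$ to $X^n$, where $n=\lfloor\gamma m\rfloor$. The legitimate user computes $\hat S^m$ from $(Y^n,K)$.

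\begin{defn}[\cite{YLL}]
A nonnegative tuple $(R_K,R_L,D_B,D_E)$ is achievable if some sequence of codes satisfies
\[
\Pb[d_B(S^m,\hat S^m)\le D_B+\delta]\to1,\qquad
\Pb\Bigl[\min_{\check s^m\in\mathcal L_m(Z^n)}d_E(S^m,\check s^m)\ge D_E-\delta\Bigr]\to1
\]
for every $\delta>0$ and all lists with $\limsup\frac1m\log|\mathcal L_m|\le R_L$. The admissible region $\cR$ is the closure of the set of achievable tuples.
\end{defn}

\subsection{Known Bounds}

The single-letter bounds of \cite[Thm.~3]{YLL} have the form
\begin{equation}\label{eq:old}
R_L\le\min\bigl\{R_K+\gamma\Gamma\bigl(I(S;\hat S)/\gamma\bigr)+R_{S|\hat S}(D_E),\ R_S(D_E)\bigr\}
\end{equation}
for some $\hat S$ with $\E d_B(S,\hat S)\le D_B$ and $I(S;\hat S)\le\gamma\max I(X;Y)$. In the inner bound, $\Gamma=\Gamma_1$ is the equivocation-capacity function of \cite{CK78}. In the outer bound, $\Gamma(R)=\Gamma_2(R)$ is the minimum, over couplings of the two marginal channels, of $\max\{I(X;Y|Z):I(X;Y)\ge R\}$.

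We also use the permutation bound \cite[Thm.~1]{YLL2}, applied to supersymbols. If a keyless code with $n\le\gamma m$ has $\E d_B(S^m,\hat S^m)\le D_B$, then $\cR$ contains every tuple with
\begin{equation}\label{eq:inner}
R_L\le\min\bigl\{R_K+\tfrac1mR_{S^m|Z^n}(D_E),\ R_S(D_E)\bigr\}.
\end{equation}

\section{General Lossy Communication}

A \emph{query} consists of a system with $\gamma=1$ and rational probabilities and distortion values, together with a rational tuple $(0,R_L,D_B,D_E)$ in which $D_E>0$. It is \emph{positive} if the tuple lies in $\cR$, and \emph{negative} otherwise.

\begin{thm}[Uncomputability]\label{thm:main}
The set of negative queries is not recursively enumerable. In particular, no algorithm decides membership in $\cR$, and no algorithm computes the distance from a given tuple to $\cR$ within a prescribed accuracy.
\end{thm}

\begin{rem}
Suppose $\cR$ were a union, over distributions on alphabets of computable size, of regions defined by non-strict inequalities between computable continuous functions. A fine enough grid search would then certify every negative query. So no such formula exists, at any computable blocklength. Likewise, no computable sequence of outer bounds converges to $\cR$ for all systems.
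\end{rem}

The proof starts from the following problem. Let $\mathsf F$ be a finitely generated free group with identity $e$, and let $\cW$ be a ball of positive radius around $e$ in the word metric. A \emph{subgroup test} is a function $\psi$ from the subsets of $\cW$ to the rationals in $[0,1]$. Its \emph{sofic value} is
\[
\val(\psi)=\sup_{n,\sigma}\frac1n\sum_{i=1}^n\psi\bigl(\{w\in\cW:\sigma(w)i=i\}\bigr),
\]
where $\sigma$ ranges over the actions of $\mathsf F$ on $[n]$. The tests of \cite{BCLV} take this form after averaging over their random challenge.

\begin{lem}[\cite{BCLV,BCV}]\label{lem:sofic}
No algorithm, given a subgroup test $\psi$ and a rational $\eta>0$, computes $\val(\psi)$ within $\eta$.
\end{lem}

We pass from subgroup tests to queries through an intermediate problem.

\begin{defn}
A \emph{broadcast problem} consists of a DM source $C$, a channel input alphabet $\mathcal U$, an integer $\nu\ge1$, and finitely many receivers. Receiver $h$ has a DM channel $P_{O_h|U}$, a reconstruction alphabet, and finitely many constraints $(\delta,D)$. Here $\delta$ is a $[0,1]$-valued distortion measure and $D\ge0$ is its level. All data are rational.

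An \emph{$\eta$-code} of length $n$ consists of a joint distribution of $(C^n,U^n,G)$ with $I(C^n;G)\le\eta n$, and decoders $\hat C_h^n(O_h^n,G)$ such that $\E\delta(C^n,\hat C_h^n)\le D+\eta$ for every constraint. The channel noise is independent of $(C^n,U^n,G)$. The code is \emph{local} if $G$ is constant and each receiver has permutations $\pi_1,\dots,\pi_\nu$ of $[n]$ such that its $i$th output depends only on the symbols received at $\pi_1(i),\dots,\pi_\nu(i)$. The problem is \emph{(locally) solvable} if it has a (local) $\eta$-code for every $\eta>0$.
\end{defn}

\begin{prop}\label{prop:A}
From a subgroup test $\psi$ and a rational $v\in[0,1]$, one can compute a sequence of broadcast problems with the following properties. If $\val(\psi)\ge v$, they are all locally solvable. If they are all solvable, then $\val(\psi)\ge v$.
\end{prop}

\begin{prop}\label{prop:B}
From a broadcast problem, one can compute a sequence of queries with the following properties. If the problem is locally solvable, they are all positive. If they are all positive, then the problem is solvable.
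\end{prop}

The propositions are proved in Appendices \ref{app:A} and \ref{app:B}.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Together, the propositions turn $(\psi,v)$ into a computable family of queries that contains a negative one if and only if $\val(\psi)<v$. If the negative queries were enumerable, we could therefore approximate $\val(\psi)$ from above. Listing all finite actions approximates it from below. This contradicts Lemma~\ref{lem:sofic}. Finally, $\cR$ is closed, so either of the algorithms in the theorem would enumerate the negative queries.
\end{IEEEproof}

The idea of Proposition~\ref{prop:B} is as follows. We append to the source a secret and some long random labels, called tags. The secret can be hidden only if the tags are sent without redundancy. The positions at which the legitimate user misses a tag then follow the channel erasures. On an erasure, the channel supplies an output of one of the broadcast channels. On a missed tag, the distortion measure demands the corresponding reconstruction. The encoder does not know the erasures, so it must serve all the broadcast receivers at once.

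\section{Binary Communication}

\subsection{A New Outer Bound}

For a continuous convex function $\phi$ of a distribution on $\mathcal S$, define
\[
I_\phi(S;W)=\E\phi\bigl(P_{S|W}(\cdot|W)\bigr),\qquad
R_\phi(D_B)=\min_{\hat S:\,\E d_B(S,\hat S)\le D_B}I_\phi(S;\hat S).
\]
We call $Z$ \emph{$\phi$-less noisy} than $Y$ if $I_\phi(S';Y)\le I_\phi(S';Z)$ for every $P_{S'X}$ on $\mathcal S\times\mathcal X$, where $S'\to X\to YZ$. The following bound holds for arbitrary finite alphabets and is proved in Appendix~\ref{app:outer}.

\begin{thm}[Outer Bound]\label{thm:outer}
If $Z$ is $\phi$-less noisy than $Y$, then every tuple in $\cR$ with $D_E>0$ satisfies
\[
R_L\le R_K+\sup_{W:\,I_\phi(S;W)\ge R_\phi(D_B)}R_{S|W}(D_E).
\]
\end{thm}

\subsection{Optimality of Parity Codes}

Now let $S$ be uniform on $\{\pm1\}$, let $d_B$ and $d_E$ be Hamming distortions, and let $\gamma\ge1$. Let $P_{Y|X}$ be $\mathrm{BSC}(p)$ and $P_{Z|X}$ be $\mathrm{BEC}(\epsilon)$, with inputs $\pm1$, where
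\begin{equation}\label{eq:range}
0<2p<\epsilon<4p(1-p).
\end{equation}
In this range $Z$ is less noisy than $Y$, but $Y$ is not a degraded version of $Z$ \cite{Nair}. Put $\rho=1-2p$, $\lambda=1-\epsilon$, and $L=\ln(1/\rho)$. Then \eqref{eq:range} says that $\lambda=\rho^q$ for some $q\in(1,2)$. Define the secrecy threshold
\begin{equation}\label{eq:Dstar}
D^*(D_B)=\sup\{D_E:(0,R_L,D_B,D_E)\in\cR\text{ for some }R_L>0\}.
\end{equation}

\begin{thm}[Secrecy Threshold]\label{thm:binary}
For this system there is $\kappa>0$ such that, for all real $x\ge1$,
\begin{equation}\label{eq:threshold}
D^*\Bigl(\frac{1-\rho^x}2\Bigr)\le\frac{1-\lambda^xe^{\kappa|\sin\pi x|}}2 .
\end{equation}
Equality holds whenever $x$ is an integer.
\end{thm}

\begin{thm}[Exact List Rate]\label{thm:rate}
Let $k\le\gamma$ be a positive integer, $D_B=(1-\rho^k)/2$, and $\epsilon_k=1-\lambda^k$. There is $D_k<\epsilon_k/2$ such that, for all $D_E\ge D_k$ and $R_K\ge0$, the tuple $(R_K,R_L,D_B,D_E)$ is admissible if and only if
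\[
R_L\le\min\{R_K+\epsilon_kR_S(D_E/\epsilon_k),\ R_S(D_E)\}.
\]
\end{thm}

\begin{example}
For $p=\frac14$, $\epsilon=\frac23$, and $\gamma=1$, we obtain $D^*\bigl(\frac{1-2^{-k}}2\bigr)=\frac{1-3^{-k}}2$ for every $k\ge1$. Here $\Gamma_1=0<\Gamma_2$, so the bounds \eqref{eq:old} give only $D_B\le D^*(D_B)\le\frac12$.
\end{example}

We identify a distribution on $\{\pm1\}$ with its mean. Both converses rest on the next lemma, which is proved in Appendix~\ref{app:phi}. Theorem~\ref{thm:rate} is proved in Appendix~\ref{app:rate}.

\begin{lem}\label{lem:phi}
There is $\eta>0$ with the following property. Let $g\in C^2(\mathbb R)$ satisfy, for all $t$,
\begin{equation}\label{eq:g}
q-\eta\le g'(t)\le2,\qquad|g''(t)|\le\eta,\qquad g(t)-g(t-L)\ge qL .
\end{equation}
Put $\phi(s)=e^{g(\ln|s|)}$ and $\phi(0)=0$. Then $\phi$ is convex, and $Z$ is $\phi$-less noisy than $Y$.
\end{lem}

If $\E d_B(S,\hat S)\le(1-a)/2$ with $a\in[0,1]$, then $\E|\E[S|\hat S]|\ge a$. So for these functions Jensen's inequality gives
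\begin{equation}\label{eq:Rphi}
R_\phi\bigl((1-a)/2\bigr)\ge\phi(a).
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{thm:binary}]
Take $g(t)=qt+\kappa\sin(\pi t/L)\cos(\pi t/L+\alpha)$. The second term has period $L$, so \eqref{eq:g} holds for all $\alpha$ once $\kappa$ is small. Given $x$, choose $\alpha$ so that $\phi(\rho^x)=\lambda^xe^{\kappa|\sin\pi x|}$. Since $\phi(1)=1$, convexity gives $\phi(s)\le|s|$ on $[-1,1]$. By \eqref{eq:Rphi}, every $W$ in Theorem~\ref{thm:outer} then has $\E|\E[S|W]|\ge\phi(\rho^x)$. Hence $R_{S|W}(D_E)=0$ for $D_E\ge(1-\phi(\rho^x))/2$, which proves \eqref{eq:threshold}.

For an integer $x=k$, define $X^m$ recursively from $S^m$ by
\[
S_i=\prod_{j=\max\{1,i-k+1\}}^iX_j .
\]
This map is a bijection, so $X^m$ is uniform. The same product of the $Y_j$ estimates $S_i$ with error probability at most $(1-\rho^k)/2$. For $i\ge k$, the bit $S_i$ is uniform given $Z^m$ unless all its $k$ factors are unerased. Therefore $R_{S^m|Z^m}(D_E)>0$ whenever $D_E<(1-\frac{k-1}m)\frac{1-\lambda^k}2$. Apply \eqref{eq:inner} and let $m\to\infty$.
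\end{IEEEproof}

\subsection{Finite-Letter Bounds}

\begin{defn}
A subset of a Euclidean space is \emph{finite-letter} if it is described by a finite formula built from real constants and variables, $+$, $\times$, $\exp$, $=$, $<$, logical connectives, and quantifiers over real variables.
\end{defn}

This class allows entropies, rate-distortion functions, any fixed blocklength, any number of auxiliary variables with fixed finite alphabets, nested maxima and minima, and closures. The formula may be tailored to the particular system.

\begin{thm}[No Finite-Letter Characterization]\label{thm:nofinite}
Fix any binary system as above. Let $\mathcal A\subseteq\cR$ be finite-letter, and define $D_{\mathcal A}$ by \eqref{eq:Dstar} with $\mathcal A$ in place of $\cR$. Then $D_{\mathcal A}(\frac{1-\rho^k}2)<D^*(\frac{1-\rho^k}2)$ for all but finitely many integers $k\ge1$. In particular, $\cR$ is not finite-letter.
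\end{thm}

\begin{IEEEproof}
The set $\{x\ge1:D_{\mathcal A}(\frac{1-\rho^x}2)=\frac{1-\lambda^x}2\}$ is finite-letter. By Theorem~\ref{thm:binary}, it contains only integers. Wilkie's theorem \cite{Wilkie} states that every finite-letter subset of $\mathbb R$ is a finite union of points and intervals. So the set is finite.
\end{IEEEproof}

\begin{rem}
Theorem~\ref{thm:binary} also shows that $D^*$ is not differentiable at $(1-\rho^k)/2$ for any integer $k\ge2$. A function of one variable that is definable in an o-minimal expansion of the real field is differentiable outside a finite set \cite[Ch.~7]{vdD}. Hence $\cR$ is not definable in any such structure.
\end{rem}

\section{Concluding Remarks}

The characterization of \cite{YLL} for degraded channels has no computable extension to general wiretap channels, and finite-letter formulas already fail for a binary system. Our results do not exclude formulas with unbounded auxiliary alphabets, such as those in \cite{Li,SS}. Theorem~\ref{thm:main} rules out one algorithm for all systems, and we have not exhibited a single system whose region is uncomputable. For the binary system, the value of $D^*$ between the corner points remains open.

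\appendices

\section{Proof of Proposition \ref{prop:A}}\label{app:A}

\subsection{Preliminaries}

In Appendices \ref{app:A} and \ref{app:B}, symbols are $\ell$-bit words and $o(\cdot)$ refers to $\ell\to\infty$. Blocklengths may depend on $\ell$ in any way.

Let $P$ and $V$ be random vectors of such symbols, indexed by a set $\Omega$. For a random set $B\subseteq\Omega$, write $P_B=(B,(P_x)_{x\in B})$. We call $P$ \emph{full} given $G$ if $H(P|G)=|\Omega|\ell-o(|\Omega|\ell)$.

\begin{lem}\label{lem:sets}
Let $P$ be full given $G$. The random sets below may depend on each other and on $(P,V,G)$ arbitrarily.
\begin{enumerate}
\item[(a)] Up to $o(|\Omega|\ell)$, we have $H(P_B|G)=\ell\E|B|$ and $H(P_{B'}|P_B,G)=\ell\E|B'\setminus B|$.
\item[(b)] If $H(P_B|V_A,G)=o(|\Omega|\ell)$ and $\E|B|\ge\E|A|-o(|\Omega|)$, then $H(V_A|P_B,G)=o(|\Omega|\ell)$.
\item[(c)] Let $V$ also be full given $G$, and let a fixed number of pairs $(A_t,B_t)$ satisfy the hypotheses of (b). For an independent uniform $x\in\Omega$, the distributions of $(1\{x\in A_t\})_t$ and $(1\{x\in B_t\})_t$ differ by $o(1)$.
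\end{enumerate}
\end{lem}

\begin{IEEEproof}
We have $H(P_B|G)\le|\Omega|+\ell\E|B|$, and likewise for the complement of $B$. The two entropies sum to at least $H(P|G)$, which gives the first claim of (a). The second follows by applying the first to $B$ and $B\cup B'$, since a set carries at most $|\Omega|$ bits.

For (b), use (a), the bound $H(V_A|G)\le|\Omega|+\ell\E|A|$, and
\[
H(V_A|P_B,G)=H(P_B|V_A,G)+H(V_A|G)-H(P_B|G).
\]

For (c), take any subfamily of the pairs. By (b), the vectors $V_{\cup A_t}$ and $P_{\cup B_t}$ have the same conditional entropy up to $o(|\Omega|\ell)$. By (a), $\E|\bigcup A_t|=\E|\bigcup B_t|+o(|\Omega|)$. Inclusion--exclusion finishes the proof.
\end{IEEEproof}

\begin{lem}[\cite{FKN}; see {\cite[Sec.~2.5]{OD}}]\label{lem:FKN}
There is an absolute constant $c$ such that every $f:\{\pm1\}^n\to\{\pm1\}$ differs from one of the functions $\pm x_j$ on at most a fraction $c\sum_{|I|\ne1}\hat f(I)^2$ of its inputs. Here $\hat f(I)$, $I\subseteq[n]$, are the Fourier coefficients of $f$.
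\end{lem}

\subsection{Construction}

We define one problem for each pair of integers $k,\ell\ge1$. The source has independent uniform $\ell$-bit components $C^a$ of two kinds: \emph{data} $C^w$ for $w\in\cW$, and \emph{tags} $C^{u,t}$ for $u\in\cW$ and $t\in[k]$. The channel input has an $\ell$-bit slot $U^a$ for each component, and one more slot $M$ of $(|\cW|-1)\ell$ bits. Put $\nu=|\cW|^2$.

A receiver \emph{reproduces} a quantity if it has a Hamming constraint on that quantity at level $0$. It \emph{half-reproduces} the quantity if it may also output a blank, with level $0$ for wrong nonblank outputs and level $\frac12$ for blanks. All erasure channels below have erasure probability $\frac12$. The receivers are as follows.
\begin{enumerate}
\item[B1.] For each $a$, a receiver sees $U^a$ and reproduces $C^a$.
\item[B2.] For each $w$, a receiver sees $(M,U^w)$ and reproduces all the data.
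\item[B3.] For each tag $a$, a receiver sees $U^a$ through an erasure channel and half-reproduces $C^a$.
\item[B4.] For each tag $a=(u,t)$ and each $w\in\cW$ with $uw\in\cW$, a receiver sees $M$, and sees the pair $(U^a,U^w)$ through one erasure channel. It half-reproduces the pair $(C^a,C^{uw})$.
\item[B5.] One receiver sees, for each $t$, the tuple $(U^{u,t})_{u\in\cW}$ through the $t$th of $k$ independent erasure channels. It half-reproduces each tag. Let $\hat F$ be the set of $u$ such that, for every $t$, its outputs for $C^{u,t}$ and $C^{e,t}$ are both blank or both nonblank. This receiver has the further distortion measure $1-\psi(\hat F)$, at level $1-v+|\cW|2^{-k}$.
\end{enumerate}

\subsection{Sufficiency}

Suppose $\val(\psi)\ge v$, and take an action $\sigma$ on $[n]$ of value at least $v-\eta$. Send
\[
U^w_j=C^w_j,\qquad U^{u,t}_j=C^{u,t}_{\sigma(u)j},\qquad
M_j=\bigl(C^w_{\sigma(w)j}\oplus C^e_j\bigr)_{w\ne e}.
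\]
The symbol of $M$ at $\sigma(w')^{-1}i$ reveals $C^{w'}_i\oplus C^w_{\sigma(ww'^{-1})i}$. This serves B2, and also B4 with $w'=uw$. Receivers B3--B5 output the tag $C^{u,t}_i$ exactly when position $\sigma(u)^{-1}i$ is unerased.

At position $i$, the set $\hat F$ then equals $\{u:\sigma(u)i=i\}$ except with probability at most $|\cW|2^{-k}$. So all constraints hold within $\eta$. The $i$th outputs use only the positions $\sigma(ww'^{-1})i$ with $w,w'\in\cW$, so the code is local.

\subsection{Necessity}

Fix $k$, and take a $(1/\ell)$-code for each $\ell$. We omit the superscript $n$. Write $F\to F'$ if $H(F'|F,G)=o(n\ell)$, and $F\leftrightarrow F'$ if this holds in both directions. These relations are transitive. By Fano's inequality, the relation $\to$ holds from each receiver's observation to the true source symbols at its nonblank outputs. Each source component is full given $G$ and the other components.

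\emph{Step 1: The slots.} By B1 and Lemma~\ref{lem:sets}(b), $U^a\leftrightarrow C^a$, so $U^a$ is full given $G$. By B2, $(M,C^w)\to\text{data}$. The pair $(M,C^w)$ has as many bits as the data, and the data are full given $G$ and the tags. It follows that $\text{data}\to M$, and that every $C^w$ is full given $G^*=(G,M,\text{tags})$.

\emph{Step 2: Each tag defines a permutation.} Let $\omega=(C,U,G)$. Call a random subset of $[n]$ \emph{fair} if it is uniform and independent of $\omega$. Any fair set $A$ can serve as the set of unerased positions. Fix a tag $a$, and let $B=B(A,\omega)$ be the set of nonblank outputs of its receiver B3. Lemma~\ref{lem:sets}(c) applies to any fixed number of fair sets and their output sets. We use it three times.

First, given $\omega$, let $f_i(A)$ be $1$ if $i\in B$ and $-1$ otherwise. Obtain $A'$ from $A$ by flipping each membership independently with probability $\frac34$. Then the average over $\omega$ and $i$ of
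\[
\E[f_i(A)f_i(A')|\omega]=\sum_I\bigl(-\tfrac12\bigr)^{|I|}\hat f_i(I)^2\ge-\tfrac12+\tfrac38\sum_{|I|\ne1}\hat f_i(I)^2
\]
is $-\frac12+o(1)$. By Lemma~\ref{lem:FKN}, there is a map $\tau:[n]\to[n]$, depending on $\omega$, with the following property. Each event $\{i\in B\}$ agrees with $\{\tau(i)\in A\}$ or with its complement, up to an error whose average is $o(1)$.

Second, take independent fair sets $A,A'$ and their symmetric difference. No point lies in all three. An index $i$ of the complemented kind lies in all three output sets with probability $\frac14$, up to its errors. So the expected fraction of such indices is $o(1)$, and $\E|B\triangle\tau^{-1}A|=o(n)$.

Third, let $A'$ be obtained from $A$ by flipping all memberships outside the range of $\tau$. This set is fair, and $\tau^{-1}A'=\tau^{-1}A$. The two output sets therefore differ in $o(n)$ places on average, and so must $A$ and $A'$. Thus $\tau$ can be made a permutation by changing $o(n)$ values on average. Let $\pi_a$ be the inverse of this permutation. By Lemma~\ref{lem:sets},
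\begin{equation}\label{eq:tag}
U^a_A\leftrightarrow C^a_{\pi_aA}\quad\text{for every fair }A.
\end{equation}

\emph{Step 3: The other receivers follow $\pi_a$.} Suppose a receiver of type B4 or B5 sees $U^a$ on $A$ and outputs $C^a$ on $B'$. The rest of its observation consists of other slots and $O(n)$ erasure indicators. By Step 1 and \eqref{eq:tag},
\[
\bigl(C^a_{\pi_aA},(C^{a'})_{a'\ne a}\bigr)\to C^a_{B'}.
\]
Lemma~\ref{lem:sets}(a) gives $\E|B'\setminus\pi_aA|=o(n)$. Since $\E|B'|\ge n/2-o(n)$, we obtain
\begin{equation}\label{eq:follow}
\E|B'\triangle\pi_aA|=o(n).
\end{equation}

\emph{Step 4: The permutations form an approximate action.} In this step we condition on $G^*$ instead of $G$. By B4, Step 1, and \eqref{eq:follow}, we have $U^w_A\to C^{uw}_{\pi_{u,t}A}$ for every fair $A$. Lemma~\ref{lem:sets}(b) gives the reverse relation. Put $\sigma_{u,t}=\pi_{u,t}\pi_{e,1}^{-1}$. A permutation depending on $\omega$ maps fair sets to fair sets. Comparing the tags $(e,1)$ and $(u,t)$, we get $C^w_A\leftrightarrow C^{uw}_{\sigma_{u,t}A}$ for every fair $A$. Hence, whenever $u,w,uw\in\cW$,
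\[
C^{uw}_{\sigma_{u,t}\sigma_{w,t'}A}\leftrightarrow C^w_{\sigma_{w,t'}A}\leftrightarrow C^e_A\leftrightarrow C^{uw}_{\sigma_{uw,t''}A}.
\]
By Lemma~\ref{lem:sets}(a), the first and last index sets differ in $o(n)$ places on average. For permutations $\alpha,\alpha'$, the mean of $|\alpha A\triangle\alpha'A|$ is half their Hamming distance. So $\sigma_{u,t}\sigma_{w,t'}$ and $\sigma_{uw,t''}$ are at expected distance $o(n)$.

Let $\sigma$ be the action that sends each generator $s$ to $\sigma_{s,1}$. Since $\sigma_{e,1}$ is the identity, the case $u=s^{-1}$, $w=s$ shows that $\sigma_{s^{-1},t}$ is close to $\sigma(s)^{-1}$. Induction on word length now shows that every $\sigma_{u,t}$ is at expected distance $o(n)$ from $\sigma(u)$.

\emph{Step 5: The value.} Let $A_1,\dots,A_k$ be the unerased sets of B5. By \eqref{eq:follow} and Step 4, up to $o(n)$ exceptions on average, B5 outputs $C^{u,t}_i$ exactly when $\pi_{e,1}^{-1}\sigma(u)^{-1}i\in A_t$. So, at a uniform position $i$, we have $\hat F=\{u:\sigma(u)i=i\}$ except with probability $|\cW|2^{-k}+o(1)$. The last constraint of B5 shows that the random action $\sigma$ has expected value at least $v-2|\cW|2^{-k}-o(1)$. Letting $\ell\to\infty$ and then $k\to\infty$ gives $\val(\psi)\ge v$.

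\section{Proof of Proposition \ref{prop:B}}\label{app:B}

\subsection{Construction}

Give each broadcast receiver $\nu$ \emph{ports}. Number all the ports $a=1,\dots,r$, and write $a\in h$ if port $a$ belongs to receiver $h$. Fix integers $N,\ell\ge1$ and put $\theta_a=1/(N+a)$. These numbers are distinct and at most $\frac12$.

The source is $S=(C,(P_a,T_a)_{a\le r})$, where the tags $P_a$ and secrets $T_a$ are uniform $\ell$-bit symbols, independent of each other and of $C$. The channel input is $X=(U,(V_a,V'_a)_{a\le r})$, where $V_a$ and $V_a'$ have $\ell$ bits. In each channel use, port $a$ is erased with probability $\theta_a$. The outputs are as follows, with all random choices independent.
\begin{itemize}
\item $Y$ consists of the set of erased ports, all the $V'_a$, and the $V_a$ of the unerased ports. For each $h$ with an erased port, it also contains an output $O_h$ drawn from $P_{O_h|U}$.
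\item $Z$ consists of a fair bit $\zeta_a$ and the symbol $V_a\oplus\zeta_aV'_a$, for each $a$.
\end{itemize}

The wiretapper has Hamming distortion on $T=(T_a)_a$. The legitimate user outputs an estimate $\hat T$, a value or a blank $\hat P_a$ for each port, and a reconstruction $\hat C_h$ for each $h$. Consider the following distortion measures and levels:
\begin{enumerate}
\item[(i)] the indicator that $\hat T$ or some nonblank $\hat P_a$ is wrong, at level $0$;
\item[(ii)] for each $a$, the indicator that $\hat P_a$ is blank, at level $\theta_a$;
\item[(iii)] for each constraint $(\delta,D)$ of each $h$, the measure $\delta(C,\hat C_h)\,1\{\hat P_a\text{ is blank for all }a\in h\}$, at level $D\prod_{a\in h}\theta_a$.
\end{enumerate}
A query is obtained by taking for $d_B$ a nonnegative rational combination of these measures, and for $D_B$ the same combination of the levels. We list the queries for all $N,\ell$, all such combinations, and all rational $D_E>0$ and $0\le R_L<R_S(D_E)$. Here $R_S$ is the Hamming rate-distortion function of a uniform $r\ell$-bit symbol, so the list is computable.

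\subsection{Sufficiency}

Take a local $\eta$-code, and let $\pi_a$ be the permutation associated with port $a$. Generate $U^n$ by this code, and send $V'_{a,i}=T_{a,i}$ and $V_{a,\pi_a(i)}=P_{a,i}$. The legitimate user outputs $T^n$ and every tag that arrives. If all tags of $h$ at position $i$ are missing, he has received $O_{h,\pi_a(i)}$ for every $a\in h$, and he applies the local decoder. This event has probability $\prod_{a\in h}\theta_a$ and is independent of $(C^n,O_h^n)$. Thus (i)--(iii) hold within $\eta$.

The vector $V^n$ is uniform and independent of $T^n$, so $Z^n$ is independent of $T^n$. Hence $\frac1nR_{S^n|Z^n}(D_E)=R_S(D_E)$. Apply \eqref{eq:inner} and let $\eta\to0$. Since $\cR$ is closed, every listed query is positive.

\subsection{Necessity}

\emph{Step 1: One code meets all the constraints.} Fix $N$ and $\ell$. Consider sequences of codes, with keys of any size, along which $\frac1nI(T^n;Z^n|K)\to0$. Let $\mathcal V$ be the set of limits of their vectors of expected distortions (i)--(iii). This set is compact, and it is convex by concatenation of codes.

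Suppose a tuple with $D_E>0$ is achievable. Then the $\lfloor2^{nR_L}\rfloor$ most likely values of $T^n$ given $Z^n$ have vanishing total probability. Every other value has conditional probability at most $2^{-nR_L}$. Hence
\[
\liminf_{n\to\infty}\tfrac1nH(T^n|Z^n,K)\ge R_L-R_K.
\]
The listed queries have $R_L$ arbitrarily close to $r\ell$. So each nonnegative rational combination of the constraints is met by some point of $\mathcal V$. By the separating hyperplane theorem, one point of $\mathcal V$ meets them all.

We may therefore choose, for each $\ell$, a code that satisfies (i)--(iii) within $\ell^{-2}$ and has $I(T^n;Z^n|K)\le n$. We keep $N$ fixed, let $\ell\to\infty$, and omit the superscript $n$. A \emph{cell} is a pair $(a,j)\in\Omega=[r]\times[n]$.

\emph{Step 2: Secrecy forces $V$ to be full.} In this step, all entropies are conditioned on $K$, the erasure pattern, and the bits $\zeta$. Let $Y_0$ consist of $V'$ and the unerased cells of $V$. Put
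\[
b=\sum_a(1-\theta_a),\qquad c_N=\sum_h\sum_{a\in h}\theta_a\log|\mathcal O_h|.
\]
Counting symbols gives $H(Y)\le H(Y_0)+nc_N\le n(r+b)\ell+nc_N$. By (i), (ii), and Fano's inequality applied to each symbol,
\[
I(T;Y)\ge nr\ell-o(n),\qquad I(P,T;Y)\ge n(r+b)\ell-o(n).
\]
Consequently,
\begin{equation}\label{eq:three}
H(Y_0)\ge n(r+b)\ell-o(n\ell),\quad
H(Y_0|T)\le nb\ell+o(n\ell),\quad
H(Y_0|P,T)\le nc_N+o(n).
\end{equation}
Let $F$ be $T$ or $(P,T)$. Expand $H(Y_0|F)$ by the chain rule, and condition each unerased cell on all earlier cells, erased or not. This gives
\begin{equation}\label{eq:shearer}
H(Y_0|F)\ge H(V'|F)+\sum_a(1-\theta_a)H(V_a|V_1,\dots,V_{a-1},V',F).
\end{equation}
With $F=(P,T)$, we obtain
\begin{equation}\label{eq:small}
H(V,V'|P,T)\le2nc_N+o(n).
\end{equation}

Next, any two $\ell$-bit random symbols $Q,Q'$ satisfy $H(Q)+H(Q\oplus Q')\ge H(Q,Q')$. So, for $\theta\le\frac12$,
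\begin{align*}
&\theta H(Q')+(1-\theta)H(Q,Q')-\tfrac12\bigl[H(Q)+H(Q\oplus Q')\bigr]\\
&\qquad\le\theta H(Q')+(\tfrac12-\theta)H(Q,Q')\le(1-\theta)\ell .
\end{align*}
The left side is the difference between the entropies of one cell of $Y_0$ and the same cell of $Z$. Replace the cells of $Y_0$ by those of $Z$ one at a time, applying the inequality conditionally on the other cells. We get $H(Y_0)-H(Z)\le nb\ell$. With \eqref{eq:three} and the leakage bound, this yields
\begin{equation}\label{eq:big}
H(V,V'|T)\ge H(Z|T)\ge nr\ell-o(n\ell).
\end{equation}
Put $g_a=n\ell-H(V_a|V_1,\dots,V_{a-1},V',T)\ge0$. By \eqref{eq:big}, \eqref{eq:shearer}, and \eqref{eq:three},
\[
\sum_ag_a-o(n\ell)\le H(V'|T)\le\sum_a(1-\theta_a)g_a+o(n\ell).
\]
Since every $\theta_a$ is positive, each $g_a$ is $o(n\ell)$. Thus $H(V'|T)=o(n\ell)$, and $V$ is full given $(K,T)$.

\emph{Step 3: Blanks behave like erasures.} A \emph{run} is a random variable with the same conditional distribution as $Y$ given $(K,S,X)$. It has a set $A\subseteq\Omega$ of unerased cells, and the decoder produces from it a set $B\subseteq\Omega$ of nonblank tags. Besides $V_A$, a run contains only $V'$ and $O(n)$ further bits. So Step 2 and (i) give $H(P_B|V_A,K,T)=o(n\ell)$, while (ii) gives $\E|B|\ge\E|A|-o(n)$. Lemma~\ref{lem:sets}(c) therefore applies to any fixed number of runs, however they are coupled.

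We claim that its conclusion holds within each port separately. Add $J$ independent runs to the given ones. By the lemma, we can couple two copies of the experiment, with uniform cells $(a,i)$ and $(a',j)$, so that the blank pattern of $(a,i)$ equals the erasure pattern of $(a',j)$ with probability $1-o(1)$. The fraction of added runs that erase $(a',j)$ is within $J^{-1/2}$ of $\theta_{a'}$ in mean. By (ii), the fraction that leave $(a,i)$ blank has conditional mean at most $\theta_a+o(1)$ given $a$. Hence
\[
\E[\theta_{a'}-\theta_a\,|\,a]\le rJ^{-1/2}+o(1).
\]
Since $a$ and $a'$ have the same distribution,
\[
\E(\theta_{a'}-\theta_a)^2=2\E\bigl[(1-\theta_a)(\theta_{a'}-\theta_a)\bigr]\le2rJ^{-1/2}+o(1).
\]
The $\theta_a$ are distinct, so $\Pb[a\ne a']=O(J^{-1/2})+o(1)$. As $J$ is arbitrary, the claim follows.

\emph{Step 4: The broadcast code.} Use the slot $U$ as the broadcast input. Let $G$ consist of $(K,P,T,V,V')$, one \emph{base run}, and independent labels $\xi_{a,j}$ uniform on $[N+a]$. The noise of the broadcast channels is drawn independently of all this. The variables $(K,P,T)$ are independent of $C$, and the erasures and labels are independent of the inputs. So \eqref{eq:small} gives
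\[
I(C;G)\le H(V,V'|K,P,T)+nc_N\le3nc_N+o(n).
\]

Receiver $h$ knows $G$ and its own output $O_h$. It builds one run for each $t\in\prod_{a\in h}[N+a]$, as follows. For $a\in h$, it erases cell $(a,j)$ when $\xi_{a,j}=t_a$, and it inserts $O_{h,j}$ wherever one of these ports is erased. It copies the parts belonging to the other receivers from the base run. It then applies the decoder to every run.

For $a\in h$, each cell of port $a$ is erased on a set of runs of the form $\{t:t_a=c\}$. By Step 3, the blank pattern of a uniform cell of port $a$ has the same form with probability $1-o(1)$. Such sets, one for each $a\in h$, have a common element. So, for a uniform $i$, with probability $1-o(1)$ some run leaves all the tags of $h$ blank at $i$. The receiver outputs the $\hat C_{h,i}$ of that run, or an arbitrary letter if there is none. Summing (iii) over the runs gives
\[
\E\delta(C,\hat C_h)\le\Bigl(\prod_{a\in h}\theta_a^{-1}\Bigr)\Bigl(D\prod_{a\in h}\theta_a+\ell^{-2}\Bigr)+o(1)=D+o(1).
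\]
Finally, $c_N\to0$ as $N\to\infty$. Choosing $N$ and then $\ell$ large gives an $\eta$-code for any $\eta>0$.

\section{Proof of Theorem \ref{thm:outer}}\label{app:outer}

We first use the standard tensorization argument for the less noisy order \cite{PW}. Given $(K,Z^{j-1},Y_{j+1}^n)$, the chain $S_i\to X_j\to Y_jZ_j$ holds with the original channel. So replacing $Y_j$ by $Z_j$, for $j=1,\dots,n$ in turn, shows that
\begin{equation}\label{eq:tensor}
I_\phi(S_i;Y^nK)\le I_\phi(S_i;Z^nK).
\end{equation}

Fix $0<\delta<D_E/3$. Take an achievable tuple $(R_K',R_L',D_B',D_E')$ within $\delta$ of the given one in each coordinate. For large $m$, its codes have $\E d_B\le D_B+2\delta$. Put $c_\delta=R_\phi(D_B+2\delta)$, and let $Q$ be uniform on $[m]$. By \eqref{eq:tensor} and Jensen's inequality,
\[
\frac1m\sum_iI_\phi(S_i;Z^nK)\ge I_\phi(S_Q;\hat S_Q)\ge c_\delta .
\]

Choose finitely many linear functions $l_w(P)=\sum_sP(s)l_w(s)$ with $\phi-\delta\le\max_wl_w\le\phi$. Let $W_i=W_i(Z^n,K)$ maximize $l_w$ at the posterior of $S_i$. The bounded variable $\frac1m\sum_il_{W_i}(S_i)$ has mean at least $c_\delta-\delta$. It therefore exceeds $c_\delta-2\delta$ with probability bounded away from zero. It is also at most $I_\phi$ evaluated at the joint type of $(S^m,W^m)$. So, with probability bounded away from zero, this type belongs to
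\[
\mathcal P_\delta=\{P_{S'W}:\|P_{S'}-P_S\|_1\le\delta,\ I_\phi(S';W)\ge c_\delta-2\delta\}.
\]

Let $\Lambda_\delta$ be the supremum of $R_{S'|W}(D_E-3\delta)$ over $\mathcal P_\delta$. The type covering lemma \cite[Lem.~9.1]{CK} covers each type class within a given distortion, at a rate that exceeds its rate-distortion function by a uniform $o(1)$. Apply it on each set $\{i:W_i=w\}$, and take the union over all joint types in $\mathcal P_\delta$ and all keys. The resulting list has rate at most $R_K'+\Lambda_\delta+o(1)$. It achieves distortion $D_E-3\delta<D_E'-\delta$ with probability bounded away from zero. Hence $R_L'\le R_K'+\Lambda_\delta$.

Now let $\delta\to0$. The distributions of the posterior $P_{S'|W}(\cdot|W)$, for nearly optimal members of $\mathcal P_\delta$, have a weak limit point $\mu$. It has mean $P_S$, and $\int\phi\,d\mu\ge R_\phi(D_B)$ because $R_\phi$ is lower semicontinuous. The expression \eqref{eq:dual} is jointly continuous in the distribution of the posterior and in $D>0$. So its value at $(\mu,D_E)$ is at least $R_L-R_K$. Finally, split the mass of $\mu$ barycentrically among the vertices of a fine triangulation of the simplex. This keeps the mean, does not decrease $\int\phi\,d\mu$, and changes \eqref{eq:dual} arbitrarily little. It yields the required finite variables $W$.

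\section{Proof of Lemma \ref{lem:phi}}\label{app:phi}

Put $q_0=(1+q)/2$. We have $\phi''(s)=s^{-2}\phi(s)(g'^2-g'+g'')$. So, for small $\eta$, the function $\phi$ is convex and $\phi'$ is locally absolutely continuous. If $\phi(1)=1$, then also
\begin{equation}\label{eq:dom}
0<\phi''(s)\le3(1+|s|^{q_0-2}),\qquad s\ne0.
\end{equation}

Given $P_{S'X}$, put $s=\E S'$, $c=\E[S'X]$, and $\mu=\E X$. The cases $|\mu|=1$ and $s=c=0$ are trivial. Otherwise, define
\[
f(t)=(1+t\mu)\,\phi\Bigl(\frac{s+tc}{1+t\mu}\Bigr).
\]
Computing the posteriors shows that $2[I_\phi(S';Z)-I_\phi(S';Y)]$ equals
\begin{equation}\label{eq:Delta}
\Delta_\phi(s,c,\mu)=\lambda[f(1)+f(-1)]-[f(\rho)+f(-\rho)]+2(1-\lambda)\phi(s).
\end{equation}
By Taylor's formula, $\Delta_\phi=(c-s\mu)^2N_\phi$, where
\begin{equation}\label{eq:N}
N_\phi=\int_{-1}^1\chi(\tau)\,\phi''\Bigl(\frac{s+\tau c}{1+\tau\mu}\Bigr)\frac{d\tau}{(1+\tau\mu)^3},\qquad
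\chi(\tau)=\lambda(1-|\tau|)-(\rho-|\tau|)^+.
\end{equation}
We prove that $\Delta_\phi\ge0$ for all real $s,c$ and all $|\mu|<1$.

\subsection{Powers}

Let $r\in[q,2]$, $(s,c)\ne(0,0)$, and $|\mu|\le1$. Put $h(\tau)=|s+\tau c|^{r-2}(1+\tau\mu)^{-1-r}$. We claim that
\begin{equation}\label{eq:power}
\int_{-1}^1\chi h>0\quad\text{unless }r=q\text{ and }s=\mu=0.
\end{equation}
The integral may be $+\infty$. We start from the inequality
\begin{equation}\label{eq:linear}
\frac{r-1}2\int_{-1}^1(1+\tau)|s+\tau c|^{r-2}d\tau\le|s+c|^{r-2}\qquad(s+c\ne0),
\end{equation}
which is strict if $r<2$ and $s\ne0$. This is clear for $c=0$. Otherwise scale to $c=1$. Integration by parts shows that the right side minus the left side is the oriented integral
\[
\frac12\int_{|s-1|}^{|s+1|}x\bigl(x^{r-2}-|s+1|^{r-2}\bigr)dx,
\]
which has the asserted sign because $x^{r-2}$ is nonincreasing.

Let $\Psi(t)=\int_{-t}^th$ for $0<t<1$. Bound the convex factor $(1+\tau\mu)^{-1-r}$ by its chord on $[-t,t]$, and apply \eqref{eq:linear} with $\pm tc$ in place of $c$. This gives $(r-1)\Psi(t)\le t\Psi'(t)$ almost everywhere. The inequality is strict if $r<2$ and $(s,\mu)\ne(0,0)$. Hence $\Psi(\rho t)\le\rho^{r-1}\Psi(t)$, strictly in the same cases. Now \eqref{eq:power} follows from
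\[
\int_{-1}^1\chi h=\int_0^1\bigl[\rho^q\Psi(t)-\rho\Psi(\rho t)\bigr]dt .
\]

\subsection{Perturbations}

Suppose the lemma fails. Then there are $\eta_j\to0$, corresponding functions $\phi_j$, and points with $\Delta_{\phi_j}(s_j,c_j,\mu_j)<0$. Conditions \eqref{eq:g} are invariant under rescaling the argument and the value of $\phi$, and $\phi$ is even. So we may assume that $s_j^2+c_j^2=1$, $c_j\ge0$, and $\phi_j(1)=1$. Along a subsequence, $(s_j,c_j,\mu_j)\to(s,c,\mu)$ and $g_j'(0)\to r\in[q,2]$. Then $\phi_j\to|\cdot|^r$ in $C^2$ on compact sets avoiding $0$.

The integrands in \eqref{eq:N} converge almost everywhere to $r(r-1)\chi h$. On $|\tau|\le\rho$ they are uniformly integrable, because \eqref{eq:dom} bounds them in $L^u$ for some $u>1$. On $|\tau|>\rho$ they are nonnegative, so Fatou's lemma applies. Thus $\int\chi h\le0$. By \eqref{eq:power}, we have $r=q$ and $(s,c,\mu)=(0,1,0)$.

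Rescale once more so that $c_j=1$ and $\phi_j(1)=1$. Write \eqref{eq:Delta} as
\[
\Delta_{\phi_j}(s,1,\mu)=B_j(s,\mu)+2(1-\lambda)\phi_j(s).
\]
Near the origin, $B_j$ evaluates $\phi_j$ only near $\pm1$ and $\pm\rho$. So it converges there in $C^2$ to the corresponding function $B$ for $|\cdot|^q$. We have $B_j(-s,-\mu)=B_j(s,\mu)$, so the gradient of $B_j$ vanishes at the origin. By \eqref{eq:g}, $B_j(0,0)=2[\lambda-\phi_j(\rho)]\ge0$. Moreover,
\[
B(0,\mu)=\lambda\sum_\pm\bigl[(1\pm\mu)^{1-q}-(1\pm\rho\mu)^{1-q}\bigr],
\]
so $\partial_\mu^2B(0,0)=2\lambda q(q-1)(1-\rho^2)>0$. Taylor's theorem now gives positive constants $C_1,C_2,C_3$ such that, for large $j$,
\[
B_j(s_j,\mu_j)\ge C_1\mu_j^2-C_2(|s_j\mu_j|+s_j^2)\ge-C_3s_j^2 .
\]
Since $\Delta_{\phi_j}<0$, it follows that $s_j\ne0$ and that $\phi_j(s_j)/s_j^2$ is bounded. However, $\phi_j(s)/s^2$ is nonincreasing in $|s|$, because $g_j'\le2$. So $\liminf_j\phi_j(s_j)/s_j^2\ge x^{q-2}$ for every $x>0$. As $q<2$, this is a contradiction.

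\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}

For achievability, send $k$ signs chosen uniformly subject to having product $S$. The legitimate user multiplies his outputs and has distortion $D_B$. The wiretapper sees the equivalent of $\mathrm{BEC}(\epsilon_k)$, so $R_{S|Z^k}(D_E)=\epsilon_kR_S(D_E/\epsilon_k)$. Now apply \eqref{eq:inner}.

For the converse, $R_L\le R_S(D_E)$ follows from \eqref{eq:old}. Choose $g$ with $g(t)=qt$ for $t\ge-kL$, and let $g'$ rise from $q$ to $2$ as $t$ decreases, slowly enough that $|g''|\le\eta$. Then \eqref{eq:g} holds, $\phi(1)=1$, and $\phi(\rho^k)=\lambda^k$. Since $g'=2$ near $-\infty$, there is $\beta_0>0$ with $\phi(s)\le s^2/\beta_0$ for all $s$.

Put $u=(2^\beta-1)/(2^\beta+1)$, and let $H_2$ be the binary entropy function. The binary rate-distortion formula gives $F_\beta(s)=\beta(1-|s|)/2$ for $u\le|s|\le1$, and
\[
F_\beta(0)-F_\beta(s)=1-H_2\bigl(\tfrac{1-s}2\bigr)\ge s^2/2\qquad\text{for }|s|\le u.
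\]
It also gives $0<F_\beta(0)<\beta/2$ for $\beta>0$. So, for $\beta\le\beta_0$ and $|s|\le u$,
\begin{equation}\label{eq:F}
F_\beta(s)\le F_\beta(0)\bigl(1-\phi(s)\bigr).
\end{equation}
On $[u,1]$, the left side is linear, the right side is concave, and \eqref{eq:F} holds at both ends. Hence it holds on all of $[-1,1]$.

Let $W$ be as in Theorem~\ref{thm:outer}, and put $\Theta(\beta)=\E F_\beta(\E[S|W])-\beta D_E$. By \eqref{eq:Rphi}, \eqref{eq:F}, and \eqref{eq:dual},
\[
\Theta(\beta)\le\epsilon_kF_\beta(0)-\beta D_E\le\epsilon_kR_S(D_E/\epsilon_k)\qquad\text{for }\beta\le\beta_0 .
\]
Set $D_k=\epsilon_kF_{\beta_0}(0)/\beta_0$, which lies in $(0,\epsilon_k/2)$. If $D_E\ge D_k$, then $\Theta(\beta_0)\le0=\Theta(0)$. By concavity, $\Theta(\beta)\le0$ for all $\beta\ge\beta_0$. Thus $R_{S|W}(D_E)\le\epsilon_kR_S(D_E/\epsilon_k)$, and Theorem~\ref{thm:outer} completes the proof.

\begin{thebibliography}{99}
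\bibitem{Shannon} C. E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell Syst. Tech. J.}, vol. 28, 1949.
\bibitem{SC} C. Schieler and P. Cuff, ``The henchman problem: Measuring secrecy by the minimum distortion in a list,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{YLL} L. Yu, H. Li, and W. Li, ``Source-channel secrecy for Shannon cipher system,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017; arXiv:1601.04396.
\bibitem{Wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol. 54, 1975.
\bibitem{CK78} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, 1978.
\bibitem{YLL2} L. Yu, H. Li, and W. Li, ``Joint source-channel secrecy using uncoded schemes: Towards secure source broadcast,'' arXiv:1607.07040.
\bibitem{VPS} J. Villard, P. Piantanida, and S. Shamai, ``Secure transmission of sources over noisy channels with side information at the receivers,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
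\bibitem{Korner} J. K\"orner, ``The concept of single-letterization in information theory,'' in \emph{Open Problems in Communication and Computation}. Springer, 1987.
\bibitem{CK} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge Univ. Press, 2011.
\bibitem{Watanabe} S. Watanabe, ``Local incompatibility of entropy rates for hidden Markov models under embeddings,'' arXiv:2612.30651.
\bibitem{Li} C. T. Li, ``First-order theory of probabilistic independence and single-letter characterizations of network capacity region,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, 2023.
\bibitem{SS} F. Salek and G. Smith, ``A single-letter characterization of the broadcast channel capacity region,'' arXiv:2612.20853.
\bibitem{Quantum} ``The uncomputability of quantum capacity,'' arXiv:2612.19998.
\bibitem{Wydaeghe} R. Wydaeghe, ``The uncomputability of Gaussian network capacity,'' arXiv:2612.51166.
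\bibitem{BCLV} L. Bowen, M. Chapman, A. Lubotzky, and T. Vidick, ``The Aldous--Lyons conjecture I: Subgroup tests,'' arXiv:2408.00110.
\bibitem{BCV} L. Bowen, M. Chapman, and T. Vidick, ``The Aldous--Lyons conjecture II: Undecidability,'' arXiv:2501.00173.
\bibitem{FKN} E. Friedgut, G. Kalai, and A. Naor, ``Boolean functions whose Fourier transform is concentrated on the first two levels,'' \emph{Adv. Appl. Math.}, vol. 29, 2002.
\bibitem{KM} J. K\"orner and K. Marton, ``Comparison of two noisy channels,'' in \emph{Topics in Information Theory}. North-Holland, 1977.
\bibitem{ZZ} J. Ziv and M. Zakai, ``On functionals satisfying a data-processing theorem,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, 1973.
\bibitem{Raginsky} M. Raginsky, ``Strong data processing inequalities and $\Phi$-Sobolev inequalities for discrete channels,'' arXiv:1411.3575.
\bibitem{MIMO} ``The capacity of a one-bit MIMO channel almost never has an exact expression: Non-analyticity in the power,'' arXiv:2612.27133.
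\bibitem{Nair} C. Nair, ``Capacity regions of two new classes of two-receiver broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{Wilkie} A. J. Wilkie, ``Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function,'' \emph{J. Amer. Math. Soc.}, vol. 9, 1996.
\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}. Cambridge Univ. Press, 1998.
\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge Univ. Press, 2014.
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Strong data-processing inequalities for channels and Bayesian networks,'' arXiv:1508.06025.
\end{thebibliography}
\end{document}
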